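# A proof of Lewis's conjecture on Hurwitz orbits of reflection factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis conjectured that two reflection factorizations of an element of a finite Coxeter group are Hurwitz equivalent exactly when they generate the same subgroup and have the same multiset of conjugacy classes in that subgroup. We prove the conjecture. We also prove the same statement for all elements of the complex reflection groups $G(N,p,n)$, and for finite-order elements of affine and many other Coxeter groups. The main step extends Polak and Ross's count of lifts of a factorization from symmetric groups to Weyl groups.

## 1. Introduction

A *Hurwitz move* replaces adjacent entries $(a,b)$ of a tuple of group elements by $(b,b^{-1}ab)$. These moves generate an equivalence relation $\sim$. They preserve the product of a tuple $F$, the subgroup $\langle F\rangle$, and the multiset of $\langle F\rangle$-conjugacy classes of the entries.

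Say that an element $g$ of a reflection group has **property (L)** if any two reflection factorizations of $g$ that generate the same subgroup $H$ and have the same multiset of $H$-classes are equivalent.

**Conjecture** (Lewis [Le, §5]; see [DL, Conjecture 1.1]). *Every element of a finite Coxeter group has property (L).*

### Previous results

- The conjecture is known for symmetric groups (Kluitmann [Kl]), dihedral groups (Berger [Be]), and the identity of a Weyl group (Kanev [Ka]).
- It is known for Coxeter elements (Lewis–Reiner [LR]) and parabolic quasi-Coxeter elements (Douvropoulos–Lewis [DL]).
- In September 2026, Wegener [W1] proved it in types $B$ and $D$. He reduced the types $E_6,E_7,E_8,F_4,H_3,H_4$ to a finite problem, which he left open.
- In $G(N,p,n)$, the statement is known for Coxeter elements [Le] and for shortest factorizations (Lewis–Wang [LW]). It fails in two exceptional complex reflection groups [LW, Remark 4.4].
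- In infinite Coxeter groups, it is known for Coxeter elements [WY1]. For shortest factorizations, it is known for affine parabolic quasi-Coxeter elements [WY2] and in type $\tilde A$ [W2].

### New results

**Theorem A.** *Every element of every finite Coxeter group has property (L).*

**Theorem B.** *Let $g$ lie in a finite parabolic subgroup $P$ of a Coxeter group $W$. Suppose that $W$ is affine, or that $P$ has no component of type $F_4$ or $I_2(2k)$ with $k\ge3$. Then $g$ has property (L).*

**Theorem C.** *Every element of every group $G(N,p,n)$ has property (L).*

Every element of finite order lies in a finite parabolic subgroup. Theorem B therefore covers all finite-order elements of affine and of simply laced Coxeter groups. We do not know whether its restriction on $P$ is needed.

By the usual correspondence between braid orbits and components of Hurwitz spaces, Theorems A and C extend the Clebsch–Hurwitz theorem. For these groups, consider connected Galois covers of $\mathbb P^1$ with a given number of finite branch points in each class of reflections and any given class at $\infty$. Their Hurwitz space is irreducible whenever it is nonempty.

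### Method

Polak and Ross [PR, proof of Theorem 3.1] lift a connected factorization in $S_n$ to $G(N,p,n)$ by labelling its edges. Their key observation is that the number of lifts with a prescribed product does not depend on the factorization being lifted.

We prove such a count for lifts from a Weyl group to its affine extensions, modulo $N$. Inclusion–exclusion then shows that two generating factorizations with the same invariants lift to generating factorizations of the *same* element of the *same* affine Weyl group. When the original element lies in no proper parabolic subgroup, its lift nevertheless lies in one. This makes an induction possible.

Lifts to the affine symmetric group were used earlier by Lewis [Le], for Coxeter elements of $G(N,N,n)$. Our proofs use no computer calculation beyond those in the results we cite.

## 2. Preliminaries

A tuple of reflections is *full* in $W$ if it generates $W$. Its *class vector* counts its entries in each $W$-class.

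Call $(W,g)$ *transitive* if any two full factorizations of $g$ with the same class vector are equivalent. Property (L) says that $(H,g)$ is transitive for every reflection subgroup $H$ containing $g$.

A reflection $t$ is *removable* for $F$ if $F\sim(F_1,t)$ with $F_1$ full.

In a Coxeter group, the classes of reflections correspond to the components of the graph formed by the odd-labelled edges of the diagram. Each class has a sign character, equal to $-1$ on that class and $1$ on all other reflections. Hence the class vectors of the factorizations of a given element agree modulo 2, and a full tuple meets every class.

We use the following published results.

**Dyer [D1, D2].** Let $(W,S)$ be a Coxeter system with reflections $T$ and length function $\ell$. A reflection subgroup $H$ has a canonical set $\chi(H)$ of Coxeter generators, with reflections $T\cap H$ and length function $\ell_H$. We have $\chi(W)=S$.

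- **(Da)** A set $X\subseteq T$ equals $\chi(\langle X\rangle)$ if and only if $\{a,b\}=\chi(\langle a,b\rangle)$ for all distinct $a,b\in X$.
- **(Db)** Let $z$ be the shortest element of a coset $zH$. For $y\in H$ and $t\in T\cap H$, we have $\ell(zyt)<\ell(zy)$ if and only if $\ell_H(yt)<\ell_H(y)$. In particular, $y\mapsto zy$ is order-preserving from the Bruhat order of $H$ to that of $W$.

Recall that in a dihedral group, an element lies below all longer elements in Bruhat order.

Now let $W$ be finite of rank $n$, acting on $V=\mathbb R^n$.

- **(C)** [Ca, Lemmas 2 and 3] The reflection length of $g$ is $\operatorname{codim}V^g$. A factorization with linearly independent roots is shortest.
- **(LR)** [LR, Corollary 1.4] A factorization that is not shortest is equivalent to one with two equal adjacent entries.
- **(Q)** [BGRW, Theorem 1.1] If $n$ reflections generate $W$, then all length-$n$ reflection factorizations of their product are equivalent.

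By (C) and parity, a product of $n+1$ reflections fixes a nonzero vector. Likewise, if $V^g=0$, then $gt$ has reflection length $n-1$ for every reflection $t$.

A *pair* is a block $(r,r)$ with $r^2=1$. The equivalences $(t,r,r)\sim(r,r,t)$ and $(t,r,r)\sim(trt^{-1},trt^{-1},t)$ give a standard fact.

- **(P)** A pair can be moved anywhere, and conjugated by any element of the group generated by the other entries, without changing those entries.

**Lemma 1.** *The following hold for reflections in a finite or infinite dihedral group $D$.*

1. *Every triple is equivalent to one of the form $(s,r,r)$.*
2. *If $\langle s,r\rangle=\langle s,r'\rangle=D$, then $(s,r,r)\sim(s,r',r')$.*
3. *If $\langle a,b\rangle=\langle a',b'\rangle=D$, then $(a,a,b,b)\sim(a',a',b',b')$.*

*Proof.* Index the reflections by $\mathbb Z/N$, with $N=0$ if $D$ is infinite. A Hurwitz move is then $(x,y)\mapsto(y,2y-x)$, and $x,y$ generate $D$ exactly when $y-x$ is a unit.

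A triple $(x,y,z)$ is determined by the invariant $x-y+z$ and the vector $(u,v)=(y-x,z-y)$. The two moves send $(u,v)$ to $(u,v-u)$ and $(u+v,v)$, so they generate the action of $SL_2(\mathbb Z)$. Euclid's algorithm gives (1). Surjectivity of $SL_2(\mathbb Z)\to SL_2(\mathbb Z/N)$ gives (2).

For (3), apply (2) and (P) repeatedly, passing from $\{x,y\}$ to $\{x,x+1\}$, then to $\{x+1,x+2\}$, and so on. ∎

**Lemma 2.** *Let $F$ be full in a finite Coxeter group $W$ of rank $n$.*

1. *$F$ is equivalent to a tuple whose first $n$ entries generate $W$.*
2. *For each reflection $t$, $F$ is equivalent to a tuple ending in $t$.*

*Proof.* If $F$ has length $m>n$, then by (LR) and (P) we may assume that it ends in a pair. Its first $m-1$ entries are then full, and (1) follows by induction.

The $n$ generators have independent roots, so their product has no nonzero fixed vector. By (C), some shortest factorization of this product contains $t$. We can reach it by (Q) and then move $t$ to the end. ∎

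## 3. Reduction to a parabolic subgroup

**Proposition 3.** *Let $(W,S)$ have finite rank, let $W_J$ be a finite standard parabolic subgroup, and let $g\in W_J$. Every full factorization $F$ of $g$ in $W$ is equivalent to a tuple*
$$(E,s_1,s_1,\dots,s_k,s_k)$$
*with $\langle E\rangle=W_J$ and $\{s_1,\dots,s_k\}=S\setminus J$. Repetitions among the $s_i$ are allowed.*

Step 1 below is the Bruhat graph argument of [BDSW, WY1]. Step 2 adapts Dyer's procedure for finding canonical generators.

*Proof. Step 1.* Consider the tuples equivalent to $F$ that consist of a block $(t_1,\dots,t_j)$ followed by pairs. Put $x_i=t_1\cdots t_i$. Choose such a tuple with $j$ minimal and, subject to that, with $\sum\ell(x_i)$ minimal.

Suppose that $\ell(x_{i-1})<\ell(x_i)>\ell(x_{i+1})$ for some $0<i<j$. Minimality of $j$ gives $t_i\ne t_{i+1}$. Put $D=\langle t_i,t_{i+1}\rangle$ and write $x_i=zy$, with $z$ shortest in $x_iD$. By (Db), the distinct elements $yt_i$ and $yt_{i+1}$ are shorter than $y$ in $D$. Hence $\ell_D(y)\ge2$.

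Moves on $(t_i,t_{i+1})$ can make the first entry any reflection of $D$. They can therefore replace $y$ by any element of $D$ of the same parity, leaving all other partial products unchanged. Choosing an element of length $\ell_D(y)-2$ lowers $\ell(x_i)$, by (Db). This is a contradiction.

Since $x_0=1$, it follows that $x_0<x_1<\dots<x_j=g$ in Bruhat order. So all $x_i$, and hence all $t_i$, lie in $W_J$.

*Step 2.* Among the tuples $(E,r_1,r_1,\dots,r_k,r_k)\sim F$ with all entries of $E$ in $W_J$, choose one with $\sum\ell(r_i)$ minimal. No $r_i$ lies in $W_J$, since its pair could otherwise be absorbed into $E$. Put $H=\langle E\rangle$ and
$$X=\chi(H)\cup\{r_1,\dots,r_k\}.$$
We check condition (Da) for $X$. It holds for any two elements of $\chi(H)$.

Take $r_i\ne r_j$ and let $D=\langle r_i,r_j\rangle$. By (Db), each reflection of $D$ outside $\chi(D)$ is longer than both elements of $\chi(D)$. By Lemma 1(3), we can replace $r_i,r_j$ by the two elements of $\chi(D)$. Minimality forces $\{r_i,r_j\}=\chi(D)$.

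Finally, take $s\in\chi(H)$ and let $D=\langle s,r_i\rangle$. If $s\notin\chi(D)$, both elements of $\chi(D)$ lie below $s$ in Bruhat order. Then $D\subseteq W_J$, which is false. So $\chi(D)=\{s,r'\}$ for some $r'$. By Lemma 2(2) applied to $H$, we may assume that $E$ ends in $s$. By (P) and Lemma 1(2), we can replace $r_i$ by $r'$. Minimality forces $r_i=r'$.

Since $X$ generates $W$, (Da) gives $X=S$. Hence $\chi(H)=J$ and $\{r_1,\dots,r_k\}=S\setminus J$. ∎

Say that $(W,g)$ has a *least vector* if the class vectors of the full factorizations of $g$ have a componentwise least member. This is automatic when $W$ has one class of reflections.

**Corollary 4.** *In the setting of Proposition 3, let $W_1,\dots,W_c$ be the irreducible components of $W_J$, and write $g=g_1\cdots g_c$ accordingly. Suppose that each $(W_i,g_i)$ is transitive. Then $(W,g)$ is transitive in each of the following cases.*

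1. *Each $(W_i,g_i)$ has a least vector.*
2. *The diagram of $W$ is a tree with finite labels, at most one of which is even.*

*Proof.* Apply Proposition 3 and sort $E$ into commuting blocks $E_i$, each full in $W_i$.

If $(W_i,g_i)$ has a least vector, fix a full factorization $M_i$ realizing it. Class vectors agree modulo 2 and $(W_i,g_i)$ is transitive, so $E_i$ is equivalent to $M_i$ followed by pairs.

In case (1), every full factorization of $g$ is therefore equivalent to
$$\bigl(M_1,\dots,M_c,\ (s,s)_{s\in S\setminus J},\ \text{further pairs}\bigr).$$
The part before the further pairs is fixed and generates $W$. By (P), the orbit depends only on the number of further pairs in each class. These numbers are determined by the class vector.

In case (2), if no $W_i$ contains the even edge, then (1) applies. Otherwise, say that $W_1$ contains it. The other components have one class each, and the two classes of $W_1$ correspond bijectively to those of $W$. Proceed as before, keeping $E_1$ in place of $M_1$. Conjugate the further pairs into $W_1$ and absorb them into $E_1$. The $W_1$-class vector of the new $E_1$ is determined by the original class vector, so transitivity of $(W_1,g_1)$ finishes the proof. ∎

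Case (2) includes all irreducible finite Coxeter groups, as well as $\tilde F_4$ and $\tilde G_2$.

## 4. Lifting to affine Weyl groups

Let $W$ be an irreducible Weyl group of rank $n$, acting on $V$. An *affine extension* of $W$ is an infinite discrete group of isometries of $V$, generated by reflections, whose group of linear parts is $W$.

Every affine extension has a special point. With that point as origin, it is the affine Weyl group $Q^\vee\rtimes W$ of a reduced root system $\Phi$ with Weyl group $W$ and coroot lattice $Q^\vee$ [Bo, V.3.10 and VI.2.5].

Write $\tau_\mu$ for translation by $\mu$. The reflections of $Q^\vee\rtimes W$ are
$$s_{\alpha,k}=\tau_{k\alpha^\vee}s_\alpha\qquad(\alpha\in\Phi,\ k\in\mathbb Z),$$
with mirrors $\langle\alpha,\cdot\rangle=k$. The lifts of $F=(s_{\alpha_1},\dots,s_{\alpha_m})$ are the labelled tuples
$$F[h]=(s_{\alpha_1,h_1},\dots,s_{\alpha_m,h_m}),\qquad h\in\mathbb Z^m.$$

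**Lemma 5.** *If $F$ has product $g$, then $F[h]$ has product $\tau_{\varphi(h)}g$, where*
$$\varphi(h)=\sum_i h_i\,s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i^\vee .$$
*If $F$ is full, then $\varphi:\mathbb Z^m\to Q^\vee$ is surjective.*

*Proof.* The formula follows by moving the translations to the left. The vector multiplying $h_i$ is $\alpha_i^\vee$ plus an integer combination of the earlier $\alpha_j^\vee$. So the image of $\varphi$ is the span of the $\alpha_i^\vee$, which is stable under $\langle F\rangle$. A full tuple meets every class of reflections, so in that case the span contains every coroot. ∎

**Proposition 6.** *Let $V^g=0$. Let $F,F'$ be full factorizations of $g$ with the same class vector and length $m\ge n+2$. Suppose that $F'$ lifts to a full factorization of an element $\tilde g$ in an affine extension $\tilde W$. Then so does $F$.*

*Proof.* Write $\tilde W=Q^\vee\rtimes W$. Let $U\subseteq\tilde W$ be any affine extension, with special point $y$. Its mirrors in direction $\alpha$ are
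$$\langle\alpha,\cdot\rangle\in\langle\alpha,y\rangle+N_\alpha\mathbb Z,$$
where $\langle\alpha,y\rangle\in\mathbb Z$ and the positive integer $N_\alpha$ depends only on the $W$-orbit of $\alpha$. The root system of $U$ is $\{\alpha/N_\alpha\}$. Write $\Lambda_U$ for its translation lattice.

*Step 1: a generating lift modulo $N$.* Fix $N\ge1$. Let $\mathcal U$ be the finite set of affine extensions $U\subseteq\tilde W$ containing $\tilde g$ and $NQ^\vee$. Let $X_F$ be the set of $h\in(\mathbb Z/N)^m$ for which $F[h]$ has product $\tilde g$ modulo $NQ^\vee$.

For $h\in X_F$, put $U(h)=\langle F[h]\rangle\cdot NQ^\vee$. This group is generated by the reflections $s_{\alpha_i,h_i}$ and $s_{\alpha_i,h_i+N}$, so it belongs to $\mathcal U$.

Let $U\in\mathcal U$. Each $N_\alpha$ divides $N$, and exactly $\prod_iN/N_{\alpha_i}$ vectors $h\in(\mathbb Z/N)^m$ have all entries of $F[h]$ in $U$. By Lemma 5 applied to $U$, taking the product is a surjective affine map from these vectors to $\Lambda_U\tilde g$ modulo $NQ^\vee$. Its fibres have equal size, so
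$$\#\{h\in X_F:U(h)\subseteq U\}=\frac{\prod_i N/N_{\alpha_i}}{[\Lambda_U:NQ^\vee]}.\tag{$*$}$$
For a symmetric group and $U=\tilde W$, this is the Polak–Ross count.

The right side of $(*)$ depends on $F$ only through its class vector. As in Gaschütz's lemma [Ga], induction over the poset $\mathcal U$ now shows that $\#\{h\in X_F:U(h)=U\}$ is the same for $F$ and $F'$. For $U=\tilde W$ this number is positive, by the hypothesis on $F'$.

Since $\varphi$ is surjective, we can adjust an integer representative by an element of $N\mathbb Z^m$ to make its product exactly $\tilde g$. Thus, for every $N$, there is $h^0\in\mathbb Z^m$ such that
$$F[h^0]\text{ has product }\tilde g\quad\text{and}\quad\langle F[h^0]\rangle\cdot NQ^\vee=\tilde W.\tag{$**$}$$

*Step 2: choosing $N$.* Let
$$K=\Bigl\{c\in\mathbb Z^m:\sum c_i\alpha_i=0\Bigr\},$$
a lattice of rank $m-n\ge2$. The dot product gives a map $\rho:\mathbb Z^m\to K^*=\operatorname{Hom}(K,\mathbb Z)$.

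We have $\rho(h)=0$ exactly when some $y\in V$ satisfies $h_i=\langle\alpha_i,y\rangle$ for all $i$. This means that $y$ is a common fixed point of $F[h]$, and it implies $\varphi(h)=(1-g)y$. Since $1-g$ is invertible, $\rho$ is injective on $\ker\varphi$. Comparing ranks, we find $M\ge1$ with $MK^*\subseteq\rho(\ker\varphi)$.

Take $N=6M$ and $h^0$ as in $(**)$. We claim that no prime $q\mid N$ divides $\rho(h^0)$. Otherwise, $h^0$ modulo $q$ factors through the lattice $\mathbb Z^m/K=\sum\mathbb Z\alpha_i$. Lifting this homomorphism to $\mathbb Z$ gives $y\in V$ with $h_i^0-\langle\alpha_i,y\rangle\in q\mathbb Z$ for all $i$. Both $F[h^0]$ and $NQ^\vee$ then lie in $\tau_y(qQ^\vee\rtimes W)\tau_{-y}$, contradicting $(**)$.

It follows that $\rho(h^0)+NK^*$ contains a primitive vector. Indeed, in coordinates, choose a representative $(v_1,v_2,\dots)$ with $v_2\ne0$. Add to $v_1$ the product of $N$ and all primes that divide $\gcd(v_2,v_3,\dots)$ but not $v_1$.

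By the choice of $M$, this primitive vector is $\rho(h)$ for some $h\in h^0+6\ker\varphi$.

*Step 3: $F[h]$ is full.* Its product is $\tilde g$. The group $U=\langle F[h]\rangle$ has no fixed point, so it is infinite and is an affine extension. Let $y$ and $N_\alpha$ be its data. Since $h_i\equiv\langle\alpha_i,y\rangle\pmod{N_{\alpha_i}}$, the greatest common divisor of the $N_\alpha$ divides $\rho(h)$. It is therefore 1.

If $\alpha,\beta$ are not orthogonal, then $\langle\alpha,\beta^\vee\rangle$ divides 6. Also $\langle\alpha,\beta^\vee\rangle N_\beta/N_\alpha$ is an integer, being a Cartan integer of $U$. So $N_\alpha\mid6N_\beta$. By irreducibility, some $W$-conjugate of any root $\beta$ is not orthogonal to $\alpha$, so this divisibility holds for all $\alpha,\beta$.

Hence every $N_\alpha$ divides 6, and $U\supseteq6Q^\vee$. Since $h\equiv h^0\pmod 6$, the group $U$ contains $F[h^0]$ as well as $NQ^\vee$. By $(**)$, $U=\tilde W$. ∎

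**Proposition 7.** *Let $V^g=0$. Two full factorizations $F,F'$ of $g$ with the same class vector and length $m>n$ have a common removable reflection.*

*Proof.* By parity, $m\ge n+2$. The roots of $F'$ are dependent, so $F'$ has a lift to an affine extension with no common fixed point. Let $\tilde W$ be the group that this lift generates, and let $\tilde g$ be its product. Then $\tilde W$ is an affine extension. By Proposition 6, $F$ also lifts to a full factorization of $\tilde g$ in $\tilde W$.

Since $1-g$ is invertible, $\tilde g$ has a unique fixed point $x$. Let $\tilde S$ consist of the reflections in the $n+1$ walls of an alcove whose closure contains $x$. The stabilizer of $x$ is the finite group $\tilde W_J$, where $J$ corresponds to the walls through $x$.

The element $\tilde g\in\tilde W_J$ fixes only $x$, so $|J|=n$. Write $\tilde S\setminus J=\{\tilde s\}$. By Proposition 3, both lifts are equivalent to tuples ending in $(\tilde s,\tilde s)$. Projecting to $W$, we see that the linear part of $\tilde s$ is removable for both $F$ and $F'$. ∎

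## 5. Types $H_3$ and $H_4$

**Proposition 8.** *Let $W$ have type $H_n$, with $n\in\{3,4\}$. Suppose that $(W,g')$ is transitive whenever $V^{g'}\ne0$. Then, for every full tuple $F$ of length greater than $n$, more than half of all reflections are removable.*

*Proof.* By Lemma 2(1), we may assume that the first $n+1$ entries of $F$ are full. Their product $g'$ fixes a nonzero vector, so we can choose $S$ with $g'\in W_J$ and $|J|=n-1$. By Proposition 3, these entries are equivalent to $(E,s,s)$ with $\langle E\rangle=W_J$.

Call a reflection $r$ *good* if $\langle W_J,r\rangle=W$. There is one class of reflections, so the hypothesis gives $(E,s,s)\sim(E,r,r)$ for every good $r$. By (P), every good reflection is removable for $F$. It remains to count good reflections.

Call two reflections *linked* if their product has order 5. Suppose that $r\notin W_J$, that $r$ is orthogonal to no component of $W_J$, and that $\langle W_J,r\rangle$ contains two linked reflections. Then this group is irreducible of rank $n$, and the classification shows that it has type $H_n$. So $r$ is good.

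Let $\theta=(1+\sqrt5)/2$. For nonproportional unit roots, $2\langle\alpha,\beta\rangle$ lies in $\{0,\pm1,\pm\theta,\pm(\theta-1)\}$. The reflections are linked exactly when the coefficient of $\theta$ is odd. The three reflections of a subgroup $A_2$ have roots summing to zero. Hence every reflection is linked to either none or exactly two of them.

*Type $H_3$.* The unit roots are $\pm e_i$ and the cyclic permutations of $\frac12(\pm\theta,\pm1,\pm\theta^{-1})$. There are 15 reflections, each linked to 8 others.

- If $W_J=I_2(5)$, at least $15-5-1=9$ are good.
- If $W_J=A_2$, the $3\cdot8/2=12$ reflections linked to it are good.
- If $W_J=A_1^2$, we may take its roots to be two coordinate vectors. The 12 non-coordinate reflections are good.

*Type $H_4$.* The unit roots are $\pm e_i$, $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the even permutations of $\frac12(\pm\theta,\pm1,\pm\theta^{-1},0)$. There are 60 reflections. Each is linked to 24 others and orthogonal to 15 others, the latter forming a subgroup $H_3$. Any two orthogonal reflections can therefore be conjugated to those with roots $e_1,e_2$, and exactly 8 reflections are linked to both. A plane contains at most 5 root lines.

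- If $W_J=H_3$, at least $60-15-1=44$ are good.
- If $W_J=I_2(5)\times A_1$, a reflection that is not good is orthogonal to one of the two factors. At least $60-15-5=40$ are good.
- If $W_J=A_3$, the $3\cdot24/2=36$ reflections linked to a fixed $A_2\subset A_3$ are good.
- If $W_J=A_2\times A_1$, then $36+24-3\cdot8/2=48$ reflections are linked to it, and none of these lies in $W_J$. At most $15-3$ of them are orthogonal to $A_1$, and at most $5-1$ are orthogonal to $A_2$. At least 32 are good.

In every case, more than half of the reflections are good. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** We show that $(W,g)$ is transitive for every finite Coxeter group $W$, by induction on the rank $n$.

If $W$ is reducible, sort the entries by component and apply induction. Rank 1 is trivial, and rank 2 is Berger's theorem [Be]. So let $W$ be irreducible with $n\ge3$. It is then a Weyl group or has type $H_3$ or $H_4$.

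If $V^g\ne0$, choose $S$ so that $g$ lies in a proper standard parabolic subgroup. Induction and Corollary 4(2) show that $(W,g)$ is transitive.

Now let $V^g=0$, and let $F,F'$ be full factorizations with the same class vector. If their length is $n$, apply (Q). Otherwise, Proposition 7 or Proposition 8 gives a common removable reflection $t$:
$$F\sim(F_1,t),\qquad F'\sim(F_1',t).$$
Here $F_1$ and $F_1'$ are full factorizations of $gt$ with the same class vector. Since $V^{gt}\ne0$, the previous paragraph gives $F_1\sim F_1'$. Hence $F\sim F'$. ∎

**Proof of Theorem B.** We first show that every element $g$ of $B_n$ has a least vector. A tuple is full exactly when it has a diagonal entry and its non-diagonal entries project to a transitive tuple in $S_n$.

The number of non-diagonal entries is therefore at least the minimum length of a transitive factorization of the permutation underlying $g$. The number of diagonal entries is at least 1 if $g\notin D_n$, and at least 2 if $g\in D_n$. Both bounds are attained together: choose the diagonal entries first, then lift a shortest transitive factorization to $D_n$ with the required product, using Lemma 5 modulo 2.

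Now suppose that $P$ has no excluded component, and choose $S$ so that $P$ is standard. Let $H$ be generated by a factorization of $g$. By (Db), the letters of a reduced $\chi(H)$-word for $g$ lie below $g$ in the Bruhat order of $W$, hence in $P$. So $g$ lies in the finite standard parabolic subgroup $H_J$ of $H$, where $J=\chi(H)\cap P$.

Each component of $H_J$ is an irreducible reflection subgroup of a component of $P$. In types $A,D,E,H$ and $I_2(\text{odd})$, no product of two reflections has even order greater than 2. In type $B$, the irreducible reflection subgroups have type $A$, $B$ or $D$. Thus each component of $H_J$ has one class of reflections or has type $B$. Theorem A and Corollary 4(1) show that $(H,g)$ is transitive.

If $W$ is affine, then $H$ is a product of irreducible finite and affine groups, which we treat separately. Theorem A handles the finite factors. Theorem A and Corollary 4(2) handle $\tilde F_4$ and $\tilde G_2$. The other affine types have no excluded parabolic subgroup, so the case just proved applies. ∎

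## 7. Proof of Theorem C

Let $p\mid N$ and write
$$G(N,p,n)=\Bigl\{\tau_\mu w:\ w\in S_n,\ \mu\in(\mathbb Z/N)^n,\ \sum\mu_i\equiv0\pmod p\Bigr\}.$$
As in [PR], we view a tuple of reflections as a labelled graph on $\{1,\dots,n\}$. The reflection $s_{\alpha,k}=\tau_{k\alpha}s_\alpha$, with $\alpha=e_i-e_j$, is an *edge* with label $k$. The reflection $\tau_{be_i}$ is a *loop* of weight $b$. We have
$$\tau_\mu s_{\alpha,k}\tau_{-\mu}=s_{\alpha,k+\langle\alpha,\mu\rangle},\qquad s_{\alpha,k}s_{\alpha,k'}=\tau_{(k-k')\alpha}.$$

The components of the graph are determined by the generated subgroup, and entries in different components commute. For a connected graph, conjugation by some $\tau_y$ makes the labels on a chosen spanning tree zero. The generated group is then
$$\Bigl\{\tau_\mu w:\mu\in A^n,\ \sum\mu_i\in B\Bigr\},$$
where $B$ is generated by the loop weights, and $A$ by $B$ and the new labels. This is a copy of some $G(N',p',n)$.

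It therefore suffices to compare connected full factorizations $F,F'$ of $g=\tau_\mu w$ in $G(N,p,n)$ with the same class vector. The case $n=1$ is trivial.

### 7.1. The case $p=N$

For $n=2$, apply Theorem A. Let $n\ge3$, so that there is one class of reflections. We induct on the length $m$.

If $w$ has $c$ cycles, then $m=n+c-2+2\gamma$ with $\gamma\ge0$, by the Riemann–Hurwitz formula. By Theorem A for $S_n$, we can make the underlying tuple of transpositions any transitive factorization of $w$ of length $m$.

*Suppose $\gamma=0$.* We use a normal form similar to that of [LW]. Choose representatives $v_1,\dots,v_{c-1}$ of the cycles not containing 1. Make the underlying tuple a fixed shortest factorization of $w$, which is a forest, followed by two copies of each $(1\,v_i)$. The two copies lift to a block
$$P_i=(s_{\alpha_i,a_i+d_i},\,s_{\alpha_i,a_i}),\qquad \alpha_i=e_{v_i}-e_1.$$

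Here $d_i$ is the sum of the coordinates of $\mu$ over the cycle of $v_i$, so it is determined by $g$. The roots of a forest are independent modulo $N$, so the formula of Lemma 5 shows that the labels on the forest are also determined. Only $a=(a_i)$ can differ between $F$ and $F'$. By fullness, the $d_i$ generate $\mathbb Z/N$.

A move inside $P_i$ subtracts $d_i$ from $a_i$. For $i\ne j$ we have $\langle\alpha_i,\alpha_j\rangle=1$, so passing $P_j$ unchanged across $P_i$ shifts $a_i$ by $\pm d_j$. Bring $P_i$ and $P_j$ together by such passes, move each in turn leftward across the other, and undo the initial passes. The net effect is to subtract $(d_j,d_i)$ from $(a_i,a_j)$.

We can thus change $a$ by $Cd$ for any symmetric matrix $C$. Choose $f$ with $f\cdot d=1$. For any vector $x$, the symmetric matrix
$$C=xf^{\mathsf T}+fx^{\mathsf T}-(x\cdot d)ff^{\mathsf T}$$
satisfies $Cd=x$. Hence $F\sim F'$.

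*Suppose $\gamma\ge1$.* Make the last three transpositions equal and the first $m-2$ transitive. By Lemma 1(1), $F\sim(E,t,t)$, where $E$ is connected and its last entry $s$ lies on the same edge as $t$.

Conjugate by some $\tau_{-y}$ so that a spanning tree of $E$ containing $s$ has zero labels. Then $S_n\subseteq\langle E\rangle$. Let the labels of $E$ generate $D\mathbb Z/N\mathbb Z$, with $D\mid N$. By fullness, the label $b$ of $t$ is coprime to $D$.

Since $n\ge3$, conjugating the pair by a suitable $\tau_{D\beta}\in\langle E\rangle$ adds $D$ to $b$. So we can make $b$ a unit modulo $N$. Lemma 1(2) then makes it any unit, and conjugation by $S_n$ moves the pair to any edge. In the original coordinates, $s_{\alpha,k}$ is therefore removable for $F$ whenever $k-\langle\alpha,y\rangle$ is a unit.

The same holds for $F'$, with some $y'$. If $N$ is even, two of the $n\ge3$ coordinates of $y-y'$ have equal parity, so we can choose $\alpha$ with $\langle\alpha,y-y'\rangle$ even. If $N$ is odd, take any $\alpha$. The Chinese remainder theorem gives $k$ such that both $k-\langle\alpha,y\rangle$ and $k-\langle\alpha,y'\rangle$ are units. Remove $s_{\alpha,k}$ from both tuples and apply induction.

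### 7.2. The case $p<N$

Move the loops to the end, so that $F\sim(E,L)$ with $E=(s_{\alpha_j,h_j})_{j=1}^m$. Loops commute, so any one of them, say $\tau_\nu$, can be placed directly after $E$. Perform three operations:

1. Move the loop unchanged leftward past entries $m,\dots,i$.
2. Move it rightward past entry $i$, leaving that entry unchanged.
3. Move the resulting loop unchanged rightward past entries $i+1,\dots,m$.

With $\varepsilon_j$ the standard basis of $\mathbb Z^m$, the effect is
$$\nu\mapsto s_{\alpha_i}\nu,\qquad h\mapsto h-\langle\alpha_i,\nu\rangle u_i,\qquad u_i=\varepsilon_i+\sum_{j>i}\langle\alpha_j,\alpha_i\rangle\varepsilon_j.$$
Thus a loop can travel along any walk in the graph of $E$.

The $u_i$ form a basis of $\mathbb Z^m$, and a telescoping sum gives $\varphi(u_i)=-w\alpha_i$. Hence
$$\ker\varphi=\Bigl\{\sum c_iu_i:\sum c_i\alpha_i=0\Bigr\}.$$
The vectors $(c_i)$ here are the integral cycles of the graph. The graph is connected, so each comes from a closed walk based at any chosen vertex. A loop of weight $b$ can therefore change $h$ by any element of $b\ker\varphi$ and return to its starting vertex. By fullness, the loop weights generate $p\mathbb Z/N\mathbb Z$. So we can change $h$ by any element of $p\ker\varphi$ while keeping $L$ fixed.

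Now carry all loops of $F$ and $F'$ to vertex 1. The class vectors agree, so we obtain $(E,L)$ and $(E',L)$ with the same $L$.

Reduction modulo $p$ kills the loops. It sends $E$ and $E'$ to full factorizations of the same element of $G(p,p,n)$, with the same class vector. By §7.1, we may assume that $E$ and $E'$ have the same roots, with labels $h\equiv h'\pmod p$. Their products agree, so $\varphi(h'-h)\equiv0\pmod N$.

By Lemma 5, $\varphi$ is a split surjection onto the root lattice, which is a direct summand of $\mathbb Z^n$. It follows that $h'-h\in p\ker\varphi+N\mathbb Z^m$. The loop moves above then give $F\sim F'$. ∎

## References

- [BDSW] B. Baumeister, M. Dyer, C. Stump, P. Wegener, *A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements*, Proc. Amer. Math. Soc. Ser. B 1 (2014).
- [BGRW] B. Baumeister, T. Gobet, K. Roberts, P. Wegener, *On the Hurwitz action in finite Coxeter groups*, J. Group Theory 20 (2017).
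- [Be] E. Berger, *Hurwitz equivalence in dihedral groups*, Electron. J. Combin. 18 (2011).
- [Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*.
- [Ca] R. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972).
- [DL] T. Douvropoulos, J. B. Lewis, *In which it is proven that, for each parabolic quasi-Coxeter element in a finite real reflection group, the orbits of the Hurwitz action on its reflection factorizations are distinguished by the two obvious invariants*, arXiv:2209.00774.
- [D1] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990).
- [D2] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991).
- [Ga] W. Gaschütz, *Zu einem von B. H. und H. Neumann gestellten Problem*, Math. Nachr. 14 (1955).
- [Ka] V. Kanev, *Hurwitz spaces of Galois coverings of $\mathbb P^1$ with Galois groups Weyl groups*, arXiv:math/0508134.
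- [Kl] P. Kluitmann, *Hurwitz action and finite quotients of braid groups*, Contemp. Math. 78 (1988).
- [Le] J. B. Lewis, *A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups*, Electron. J. Combin. 27 (2020), P2.54.
- [LR] J. B. Lewis, V. Reiner, *Circuits and Hurwitz action in finite root systems*, New York J. Math. 22 (2016).
- [LW] J. B. Lewis, J. Wang, *The Hurwitz action in complex reflection groups*, arXiv:2105.08104.
- [PR] E. Polak, D. Ross, *Polynomiality of factorizations in reflection groups*, arXiv preprint, April 2020.
- [W1] P. Wegener, *Hurwitz equivalence of reflection factorizations in types B and D*, arXiv:2609.27060.
- [W2] P. Wegener, *The Hurwitz action in the affine symmetric group*, arXiv:2608.26808.
- [WY1] P. Wegener, S. Yahiatene, *A note on non-reduced reflection factorizations of Coxeter elements*, Algebr. Comb. 3 (2020).
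- [WY2] P. Wegener, S. Yahiatene, *Reflection factorizations and quasi-Coxeter elements*, J. Comb. Algebra 7 (2023).
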